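\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\AR}{\widetilde{R}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\problem}[3]{\par\medskip\noindent\rule{\linewidth}{0.2mm}\\
\textsc{#1}\\ \textbf{Instance:} #2\\ \textbf{Question:} #3\\[-1.5mm]
\rule{\linewidth}{0.2mm}\par\medskip}

\title{Solving Hamiltonian Cycle Faster Than $4^{\tw}$\\ and Co-Path Packing Faster Than $5^{\tw}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

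\begin{abstract}
The \textsc{Hamiltonian Cycle} problem asks for a cycle through all vertices of a graph, and the \textsc{Co-Path Packing} problem asks for at most $k$ vertices whose deletion leaves disjoint paths.
Given a tree decomposition of width $\tw$, the cut \& count method of 2011 solves \textsc{Hamiltonian Cycle} in $O^*(4^{\tw})$ time.
For path decompositions the base was lowered to $2+\sqrt2$ in 2013, but for tree decompositions the base $4$ has resisted improvement.
In 2024, Liu and Xiao used cut \& count to solve \textsc{Co-Path Packing} in $O^*(5^{\pw})$ time on a path decomposition of width $\pw$.

In this paper, we exploit a symmetry of the cut \& count tables to solve \textsc{Hamiltonian Cycle} in $O^*(3.999^{\tw})$ time, unconditionally.
A second algorithm has base $(2+\sqrt2)^{\omega/2}+\epsilon$, where $\omega$ is the exponent of matrix multiplication.
If $\omega=2$, this closes the gap between treewidth and pathwidth.
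Both bounds extend to \textsc{Longest Path}, \textsc{Co-Path Set} and \textsc{Traveling Salesman} with polynomially bounded weights.
For \textsc{Co-Path Packing} the bases are larger by one, and we obtain $O^*(4.999^{\tw})$ and $O^*(4.415^{\pw})$ time.
The algorithms are randomized and fail with probability at most $1/3$.
\end{abstract}

\section{Introduction}

\textsc{Hamiltonian Cycle} is the standard example of a problem with a global connectivity constraint. We study it on graphs that come with a tree decomposition.

\problem{Hamiltonian Cycle}{A graph $G$ and a tree decomposition of $G$ of width $\tw$.}{Does $G$ have a cycle that visits every vertex?}

The same kind of constraint appears in deletion problems whose target is a \emph{linear forest}, that is, a disjoint union of paths.

\problem{Co-Path Packing}{A graph $G$, a tree decomposition of $G$ of width $\tw$, and an integer $k$.}{Can $G$ be turned into a linear forest by deleting at most $k$ vertices?}

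The version in which edges are deleted is called \textsc{Co-Path Set}. When the given decomposition is a path decomposition, we write $\pw$ for its width.

\head{Related Work.}
Cygan et al.~\cite{cutcount} introduced cut \& count and solved \textsc{Hamiltonian Cycle} in randomized $O^*(4^{\tw})$ time.
Deterministic single-exponential algorithms, with larger bases, are due to Bodlaender et al.~\cite{bckn}.
Cygan, Kratsch and Nederlof~\cite{ckn} determined the rank of the matchings connectivity matrix over $\F_2$ and obtained the running time $O^*((2+\sqrt2)^{\pw})$.
They also proved that this base is optimal under the Strong Exponential Time Hypothesis.\footnote{Subexponential algorithms for satisfiability with fixed clause width have recently been announced. For unbounded clause width the hypothesis remains open; see~\cite{mit}. None of our results depends on these developments.}
Their algorithm does not extend to the join nodes of a tree decomposition with the same running time.
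Bj\"orklund, Kaski, Koana and Nederlof~\cite{bkkn} showed that the base $2+\sqrt2+\epsilon$ for treewidth would follow from Strassen's asymptotic rank conjecture.
To our knowledge, no base below $4$ was known without an unproven assumption.

For \textsc{Co-Path Set}, Sullivan and van der Poel~\cite{svdp} gave an $O^*(4^{\tw})$-time algorithm.
For \textsc{Co-Path Packing}, Liu and Xiao~\cite{lx} gave an $O^*(5^{\pw})$-time algorithm, which is the bottleneck of their $O^*(2.9241^k)$-time algorithm.
Both results use cut \& count.
Liu, Tian and Xiao~\cite{ltx} later found deterministic single-exponential algorithms for the two problems parameterized by treewidth.
For the parameter $k$, Tsur~\cite{tsur} has now derived $2^{o(k)}n^{O(1)}$-time algorithms from the new results on satisfiability. These do not improve the dependence on the width.
Table~\ref{tab} compares the randomized bounds.

\begin{table}[t]
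\centering
\caption{Bases of the running times. ARC is the asymptotic rank conjecture, which implies $\omega=2$. An arbitrarily small $\epsilon>0$ is to be added to the entries marked $\dagger$.}\label{tab}
\smallskip
\small
\begin{tabular}{c|c|c|c|c}
\hline
Years & References & Problem & Pathwidth & Treewidth\\
\hline
2011 & \cite{cutcount} & \textsc{Hamiltonian Cycle} & $4$ & $4$\\
2013 & \cite{ckn} & \textsc{Hamiltonian Cycle} & $2+\sqrt2$ & --\\
2016 & \cite{svdp} & \textsc{Co-Path Set} & $4$ & $4$\\
2024 & \cite{lx} & \textsc{Co-Path Packing} & $5$ & --\\
2025 & \cite{bkkn} & \textsc{Hamiltonian Cycle} & -- & $2+\sqrt2^{\,\dagger}$ under ARC\\
\hline
2026 & This paper & \textsc{Hamiltonian Cycle} & $2+\sqrt2^{\,\dagger}$ & $3.999$ and $(2+\sqrt2)^{\omega/2\,\dagger}$\\
2026 & This paper & \textsc{Co-Path Set} & $2+\sqrt2^{\,\dagger}$ & $3.999$ and $(2+\sqrt2)^{\omega/2\,\dagger}$\\
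2026 & This paper & \textsc{Co-Path Packing} & $3+\sqrt2^{\,\dagger}$ & $4.999$ and $1+(2+\sqrt2)^{\omega/2\,\dagger}$\\
\hline
\end{tabular}
\end{table}

\head{Our Contributions.}
Fix any $\epsilon>0$ and put
\begin{equation}\label{eq:bases}
\beta_{\mathrm t}=\min\bigl\{3.999,\ (2+\sqrt2)^{\omega/2}+\epsilon\bigr\},
\qquad
\beta_{\mathrm p}=2+\sqrt2+\epsilon .
\end{equation}
Our main result is that \textsc{Hamiltonian Cycle} can be solved in $O^*(\beta_{\mathrm t}^{\tw})$ time (Corollary~\ref{cor:ham}).
Hence cut \& count is not optimal for this problem on tree decompositions.
The bound $3.999$ uses no upper bound on $\omega$.
The second term of the minimum is smaller once $\omega\le2.257$. It is below $3.981$ for $\omega\le 9/4$ and small $\epsilon$, and it equals $2+\sqrt2+\epsilon$ for $\omega=2$.
So the assumption of~\cite{bkkn} can be weakened to $\omega=2$.
We also solve \textsc{Co-Path Packing} in $O^*((1+\beta_{\mathrm t})^{\tw})$ and $O^*((1+\beta_{\mathrm p})^{\pw})$ time (Theorem~\ref{thm:copath}).

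The main idea is as follows.
A cut \& count table on $b$ vertices is an element of a commutative algebra of dimension $4^b$, and a join node multiplies two such elements.
Over the field with four elements, the Klein four-group acts on this algebra and fixes every table that occurs.
We show that the part of a table lying in a free summand of this action never influences the answer.
We discard such parts separately in blocks of a constant number of vertices.
This makes the tables exponentially smaller, while the join remains a Kronecker power of one fixed tensor.

We then multiply the smaller tables in two ways.
The first uses the discarded dimensions to speed up the old join.
The second turns the join into a matrix product that respects the symmetry, so that free summands can be discarded from the rows and columns as well.

Several ingredients come from earlier work.
The growth rate $2+\sqrt2$ is that of~\cite{ckn}, and splitting the join into blocks is suggested by~\cite{bkkn}.
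Tensor powers modulo free summands, and the rate $\sqrt2$ in characteristic two, are studied by Benson and Symonds~\cite{bs} and by Benson and Etingof~\cite{be}.
Lemma~\ref{lem:speedup} is an instance of the speedup argument of Coppersmith and Winograd~\cite{cw} and Strassen~\cite{str88}, recently revisited by Alman and Li~\cite{al}. We include its proof.
Computing a join through a Clifford algebra is an idea of W\l odarczyk~\cite{wlo}.
Our contribution is the compression of the tables and the proof that it can be combined with these two tools.

\head{Reading Guide.}
Section~\ref{sec:pre} collects notation and the results that we cite.
Section~\ref{sec:path} gives the algorithm for paths and cycles. The tables are defined in Section~\ref{sec:count} and compressed in Section~\ref{sec:short}, and the two joins are in Sections~\ref{sec:join1} and~\ref{sec:join2}.
Section~\ref{sec:copath} treats \textsc{Co-Path Packing} and \textsc{Co-Path Set}, and Section~\ref{sec:end} lists open questions.

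\section{Preliminaries}\label{sec:pre}

Graphs are simple and undirected, and $G=(V,E)$ has $n$ vertices. Paths do not repeat vertices, and a single vertex is a path.
The notation $O^*$ hides polynomial factors.
All vector spaces are finite-dimensional over the field $\F$ with four elements, so $1+1=0$.

\head{Tree decomposition.}
We use the standard definitions~\cite{book}.
A decomposition is \emph{nice} if it is rooted, the root and the leaves have empty bags, and every inner node is of one of four types: it introduces a vertex, introduces an edge, forgets a vertex, or joins two children with the same bag.
Every edge is introduced exactly once.
In polynomial time, any decomposition can be made nice without increasing its width, and a path decomposition yields one without join nodes~\cite{book}.

\begin{lemma}[Isolation Lemma~\cite{mvv}]\label{lem:iso}
Let $\mathcal P$ be a nonempty family of subsets of $E$. Choose $r(e)\in\{1,\dots,3|E|\}$ uniformly and independently for all $e\in E$. With probability at least $2/3$, exactly one member of $\mathcal P$ has minimum total weight under $r$.
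\end{lemma}

\head{Modules.}
Let $K=\{g_a: a\in\F\}$ be the group with $g_ag_b=g_{a+b}$. This is the Klein four-group.
A \emph{module} is a vector space with a linear action of $K$.
The group acts diagonally on tensor products and by conjugation on spaces of linear maps.
A linear or bilinear map is \emph{equivariant} if it commutes with the action, and a vector is \emph{invariant} if $K$ fixes it.
Put $N=\sum_{a\in\F}g_a$. A vector of the form $Nm$ is a \emph{norm}.
A module is \emph{free} if it is a direct sum of copies of the group algebra $\F K$.
We need three standard facts (see, e.g.,~\cite{alperin}).
\begin{itemize}
\item[(M1)] If $\Phi$ is free and $M$ is a module, then $\Phi\otimes M$, $\Hom(\Phi,M)$ and $\Hom(M,\Phi)$ are free.
\item[(M2)] Every invariant vector of a free module is a norm.
\item[(M3)] A module of dimension $4$ on which $N\neq0$ is free. (Every nonzero ideal of $\F K$ contains $N$.)
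\end{itemize}

\head{Tensors.}
A \emph{tensor} is a trilinear form. We identify a bilinear map with the corresponding tensor.
We write $S\unrhd T$, and say that $S$ \emph{degenerates} to $T$, if there are linear maps $\alpha_1,\alpha_2,\alpha_3$ with entries in $\F[\delta,\delta^{-1}]$ such that
$S(\alpha_1u,\alpha_2v,\alpha_3w)=T(u,v,w)+O(\delta)$.
Let $\langle r\rangle$ be the tensor $\sum_{j=1}^r u_jv_jw_j$, and let $\langle q,q,q\rangle$ be the tensor of $q\times q$ matrix multiplication.
The \emph{rank} $R(T)$ is the least number of products of three linear forms that sum to $T$.
The \emph{asymptotic rank} is $\AR(T)=\lim_{\ell\to\infty}R(T^{\otimes \ell})^{1/\ell}$.

A \emph{spectral point} is a map $\varphi$ from tensors to nonnegative reals that is additive under $\oplus$, multiplicative under $\otimes$ and monotone under $\unrhd$, and has $\varphi(\langle1\rangle)=1$.

\begin{theorem}[Strassen~\cite{str87,str88}]\label{thm:strassen}
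Over every field, the following hold.
\begin{enumerate}
\item[(a)] $\AR(T)=\max_\varphi\varphi(T)$ for every tensor $T$, where $\varphi$ ranges over all spectral points.
\item[(b)] $\langle q,q,q\rangle\unrhd\langle\lceil 3q^2/4\rceil\rangle$ for every $q\geq1$.
\end{enumerate}
\end{theorem}

We use Yates's algorithm in the following form. If a fixed matrix has at most $D$ rows and at most $D$ columns, then its $m$-th Kronecker power can be applied to a vector with $O(mD^m)$ operations, one factor at a time.

We let $\omega$ be the exponent of matrix multiplication over $\mathbb Q$, which equals the exponent over $\mathbb C$.
A matrix product over $\F$ reduces to a constant number of products of integer matrices with entries $0$ and $1$.
So two $D\times D$ matrices over $\F$ can be multiplied in $O(D^{\omega+\eta})$ time for every $\eta>0$.

\section{A Parameterized Algorithm for Hamiltonian Cycle}\label{sec:path}

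We solve a more general problem, in which negative weights are allowed.

\problem{Minimum Weight Path}{A graph $G$ with a tree decomposition, distinct vertices $s$ and $t$, and weights $w:E\to\{-W,\dots,W\}$.}{What is the minimum weight of an $s$--$t$ path?}

\subsection{Cutting and Counting}\label{sec:count}

We first write the cut \& count algorithm of~\cite{cutcount} in algebraic form. The two sides of a cut are replaced by the two orientations of an edge.

Let $A=\F[x,y]/(x^2,y^2)$. This commutative algebra has the basis $1,x,y,h$, where $h=xy$, and it is graded by degree.
For a vertex set $I$, let $A^{\otimes I}$ be the tensor product of one copy of $A$ for each $v\in I$. The elements of the copy at $v$ are written $x_v,y_v,h_v$.
Let $\sigma_v$ and $\int_v$ be the maps $A^{\otimes I}\to A^{\otimes (I\setminus\{v\})}$ that extract the coefficient of $1$ and of $h$, respectively, in the copy at $v$.
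For an edge $uv$, put
\[
e_{uv}=x_uy_v+y_ux_v .
\]

\begin{lemma}\label{lem:path}
Let $(Z,P)$ be a subgraph of $G$ with $s,t\in Z$. The coefficient of $x_sy_t\prod_{v\in Z\setminus\{s,t\}}h_v$ in $\prod_{uv\in P}e_{uv}$ is $1$ if $(Z,P)$ is an $s$--$t$ path, and $0$ otherwise.
\end{lemma}

\begin{proof}
Read the term $x_uy_v$ as orienting $uv$ from $u$ to $v$.
The coefficient counts, modulo $2$, the orientations in which $s$ is incident with just one outgoing edge, $t$ with just one incoming edge, and every other vertex of $Z$ with one edge of each kind.
Such an orientation exists only if $(Z,P)$ is the disjoint union of an $s$--$t$ path and some number $j\geq0$ of cycles. In that case there are $2^j$ of them.
\end{proof}

Take a nice decomposition of $G$ and add $s$ and $t$ to every bag. (Nodes that introduced or forgot $s$ or $t$ now just copy their child's table.)
For a node $i$, let $X_i$ be its bag, let $V_i$ be the union of the bags in its subtree, and let $E_i$ be the set of edges introduced there.
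With an indeterminate $Y$, define the \emph{table}
\[
f_i=\sum_{P\subseteq E_i}Y^{w(P)}\Bigl(\prod_{v\in V_i\setminus X_i}\bigl(\sigma_v+\textstyle\int_v\bigr)\Bigr)\Bigl(\prod_{uv\in P}e_{uv}\Bigr).
\]
It is a Laurent polynomial in $Y$ with coefficients in $A^{\otimes X_i}$.
At a leaf we have $f_i=1$. At a node with child $j$, or with children $j$ and $j'$, the definition gives
\begin{equation}\label{eq:rec}
f_i=\begin{cases}
f_j\otimes 1 & \text{if $i$ introduces a vertex},\\
(1+Y^{w(uv)}e_{uv})f_j & \text{if $i$ introduces the edge $uv$},\\
(\sigma_v+\int_v)f_j & \text{if $i$ forgets $v$},\\
f_j f_{j'} & \text{if $i$ is a join node}.
\end{cases}
\end{equation}
At the root, expand the product of the maps $\sigma_v+\int_v$ according to the set of vertices at which $\int_v$ is chosen. The map $\sigma_v$ kills every product that contains an edge at $v$. So Lemma~\ref{lem:path} shows that
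\begin{equation}\label{eq:root}
\text{the coefficient of $x_sy_t$ in the root table is}\quad\sum_{\text{$s$--$t$ paths }P}Y^{w(P)} .
\end{equation}

\subsection{Compressing the Tables}\label{sec:short}

Let $K$ act on $A$ by the algebra automorphisms
\[
g_a(x)=x,\qquad g_a(y)=y+ax .
\]
They are well defined because $(y+ax)^2=0$. They preserve degrees and fix $1$ and $h$.
Thus, as a module, $A$ is the direct sum of two one-dimensional trivial modules and $L=\mathrm{span}(x,y)$.
The maps $\sigma_v$ and $\int_v$ are equivariant, and
\[
g_a(e_{uv})=e_{uv}+2a\,x_ux_v=e_{uv}.
\]
Consequently every coefficient of every table is invariant.

For invariant vectors $f$ and $f'$ of a module, write $f\equiv f'$ if $f-f'$ is a norm. The next lemma allows us to run the whole computation modulo norms.

\begin{lemma}\label{lem:cong}
Let $f,f',f_1,f_1'$ be invariant vectors with $f\equiv f'$ and $f_1\equiv f_1'$.
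\begin{enumerate}
\item[(a)] If $\psi$ is an equivariant linear map, then $\psi(f)\equiv\psi(f')$.
\item[(b)] If $\mu$ is an equivariant bilinear map, then $\mu(f,f_1)\equiv\mu(f',f_1')$.
\item[(c)] If $f$ lies in a direct sum of modules $U\oplus\Phi$ with $\Phi$ free, then the component of $f$ in $U$ is invariant and congruent to $f$.
\item[(d)] If $f,f'\in A\otimes A$, then $f=f'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equivariant maps send invariant vectors to invariant vectors.
Part (a) follows from $\psi(Nm)=N\psi(m)$.
For (b), the invariance of $f_1$ gives
\[
\mu(Nm,f_1)=\sum_a\mu(g_am,g_af_1)=N\mu(m,f_1),
\]
and the second argument is treated in the same way.
For (c), both components of $f$ are invariant, and the one in $\Phi$ is a norm by (M2).
For (d), let $m\in A\otimes A$. Every coordinate of $g_am$ is a polynomial in $a$ of degree at most $2$. Since $\sum_{a\in\F}1=\sum_{a\in\F}a=\sum_{a\in\F}a^2=0$, we get $Nm=0$.
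\end{proof}

With three tensor factors, free summands begin to appear.

\begin{lemma}\label{lem:three}
$L^{\otimes3}\cong L\oplus L\oplus\F K$.
\end{lemma}

\begin{proof}
We write basis vectors of $L^{\otimes3}$ as words. Let $\tau$ be the cyclic shift of the three factors. The map $\Pi=1+\tau+\tau^2$ is equivariant and $\Pi^2=3\Pi=\Pi$. So $L^{\otimes 3}$ is the direct sum of the image and the kernel of $\Pi$.

The image has the basis $xxx$, $yyy$, $xxy+xyx+yxx$, $xyy+yxy+yyx$. It is free by (M3), because
\[
N(yyy)=\sum_a(y+ax)^{\otimes3}=\Bigl(\sum_a a^3\Bigr)xxx=xxx\neq0 .
\]
The kernel therefore has dimension $4$. With the invariant vector $e=xy+yx\in L\otimes L$, it contains the four independent vectors $ex$, $ey$, $xe$ and $ye$. Hence it equals $(e\otimes L)\oplus(L\otimes e)\cong L\oplus L$.
\end{proof}

\begin{lemma}\label{lem:size}
For every $c\geq1$ there is a decomposition of modules $A^{\otimes c}=U_c\oplus\Phi_c$ such that $\Phi_c$ is free, both summands are spanned by homogeneous elements, and $d_c=\dim U_c$ satisfies
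\[
d_c\le 2(2+\sqrt2)^c\qquad\text{and}\qquad d_9=107104 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:three} and (M1), for $j\ge3$ the module $L^{\otimes j}$ is the direct sum of two copies of $L^{\otimes(j-2)}$ and a free module.
By induction, $L^{\otimes j}$ is the direct sum of a free module and a module of dimension $m_j$, where $m_0=1$ and $m_j=2^{\lfloor j/2\rfloor+1}$ for $j\geq1$.

Now split $A^{\otimes c}$ according to the degree in each factor. This gives $\binom cj2^{c-j}$ homogeneous copies of $L^{\otimes j}$ for each $j$. Decomposing each copy yields
\[
d_c=\sum_{j=0}^c\binom cj2^{c-j}m_j\le2\sum_{j=0}^c\binom cj2^{c-j}\sqrt2^{\,j}=2(2+\sqrt2)^c .
\]
More precisely, if $(2+\sqrt2)^c=p+q\sqrt2$ with integers $p$ and $q$, then $d_c=2p+2q-2^c$. For $c=9$ we have $p=31520$ and $q=22288$.
\end{proof}

Fix a constant $c\geq3$. Let $I$ be an ordered vertex set with $|I|=mc+j$ and $0\le j<c$. Divide $I$ into $m$ consecutive \emph{blocks} of size $c$ and a last block of size $j$, and put
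\[
C_I=U_c^{\otimes m}\otimes A^{\otimes j}\subseteq A^{\otimes I}.
\]
The other summands of $(U_c\oplus\Phi_c)^{\otimes m}\otimes A^{\otimes j}$ contain a factor $\Phi_c$, so they are free by (M1). Let $\pi$ be the projection onto $C_I$ along them. It is equivariant, preserves degrees, and acts on each block separately. We store elements of $C_I$ in a basis formed from a fixed homogeneous basis of $U_c$.

\begin{definition}
A \emph{short form} of an invariant vector $f\in A^{\otimes I}$ is an invariant vector $\hat f\in C_I$ with $\hat f\equiv f$.
\end{definition}

A short form has $O(d_c^{|I|/c})$ coordinates. A sum of short forms is a short form of the sum.

\begin{lemma}\label{lem:local}
From a short form of $f\in A^{\otimes I}$, we can compute in $O^*(d_c^{|I|/c})$ time a short form of $f$ for any other order of $I$, and short forms of $f\otimes1$, $e_{uv}f$, $\sigma_vf$ and $\int_vf$.
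\end{lemma}

\begin{proof}
A change of order is a product of at most $|I|$ transpositions. After reordering, we may assume that a vertex to be added or removed is the last one.
So each operation is a sequence of $O(|I|)$ equivariant linear maps $\psi$, each of which affects at most two blocks.
By Lemma~\ref{lem:cong}(a) and (c), $\pi\psi(\hat f)$ is a short form of $\psi(f)$.
On $C_I$, the map $\pi\psi$ is a matrix of constant size on the affected blocks, tensored with the identity on all other blocks. It can be applied in time linear in the table size, up to a polynomial factor.
\end{proof}

It remains to handle join nodes.

\begin{definition}
A real number $\gamma$ is \emph{admissible} if there is a block size $c\ge3$ with $d_c\le\gamma^c$ for which a short form of $ff'$ can be computed from short forms of $f,f'\in A^{\otimes I}$ in $O^*(\gamma^{|I|})$ time.
\end{definition}

In proving admissibility we may assume that $|I|$ is divisible by any fixed constant. Indeed, by Lemma~\ref{lem:local} we can append factors $1$ to both vectors, multiply, and remove the new factors with the maps $\sigma_v$.

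\subsection{A Join via Asymptotic Rank}\label{sec:join1}

The compressed join uses only a subspace of the algebra $A^{\otimes c}$. The next lemma turns the unused dimensions into a saving in rank.

\begin{lemma}\label{lem:speedup}
Let $B$ be a commutative algebra with unit, of dimension $r$. Let $\lambda$ be a linear form on $B$ such that $(u,v)\mapsto\lambda(uv)$ is nondegenerate, and put $S(u,v,w)=\lambda(uvw)$.
Let $T$ be the restriction of $S$ to three subspaces $B_1,B_2,B_3$ of dimension $d$, where $1\le d\le r/2$. Then
\[
\AR(T)\le\AR(S)-(r-d)^{2/3}+d^{2/3}.
\]
\end{lemma}

\begin{proof}
Let $J_q(\xi,\eta,z)=z\sum_{j=1}^q\xi_j\eta_j$. We first show that
\begin{equation}\label{eq:deg}
S\oplus J_d\ \unrhd\ T\oplus J_{r-d}.
\end{equation}
Fix the third argument of $S\oplus J_d$ to be $(1,1)\in B\oplus\F$. This leaves the nondegenerate bilinear form
\[
b\bigl((u,\xi),(v,\eta)\bigr)=\lambda(uv)+\sum_{j=1}^d\xi_j\eta_j
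\]
on $B\oplus\F^d$, a space of dimension $r+d$.
Since $B_1$ and $B_2$ have dimension $d$, there are linear maps $\alpha:B_1\to\F^d$ and $\alpha':B_2\to\F^d$ with $\sum_j\alpha(u)_j\alpha'(v)_j=-\lambda(uv)$.
Put $\bar u=(u,\alpha(u))$ and $\bar v=(v,\alpha'(v))$. Then $b(\bar u,\bar v)=0$ for all $u\in B_1$ and $v\in B_2$.

Let $B_1'$ be the annihilator of $\{\bar v:v\in B_2\}$ under $b$, and let $B_2'$ be the annihilator of $\{\bar u:u\in B_1\}$. Both have codimension $d$, so $b$ has rank at least $(r+d)-2d=r-d$ on $B_1'\times B_2'$.
Choose linear maps $p:\F^{r-d}\to B_1'$ and $p':\F^{r-d}\to B_2'$ with $b(p(\xi),p'(\eta))=\sum_j\xi_j\eta_j$.
For $w\in B_3$ and $z\in\F$, evaluate $S\oplus J_d$ at
\[
\bar u+\delta p(\xi),\qquad\bar v+\delta p'(\eta),\qquad(w,0)+\delta^{-2}z\,(1,1).
\]
The term $(w,0)$ contributes $\lambda(uvw)+O(\delta)$. The other term contributes
\[
\delta^{-2}z\,b\bigl(\bar u+\delta p(\xi),\,\bar v+\delta p'(\eta)\bigr)=z\sum_j\xi_j\eta_j .
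\]
This proves~\eqref{eq:deg}.

Let $J_q^{(1)},J_q^{(2)},J_q^{(3)}$ be the versions of $J_q$ in which $z$ is the first, second and third argument. Since $S$ is symmetric, \eqref{eq:deg} holds for each of the three versions.
Fix a spectral point $\varphi$. The function $q\mapsto\varphi(J_q^{(i)})$ is multiplicative and nondecreasing, so it equals $q^{\theta_i}$ for some $\theta_i\geq0$.
The product $J_q^{(1)}\otimes J_q^{(2)}\otimes J_q^{(3)}$ is $\langle q,q,q\rangle$. Hence Theorem~\ref{thm:strassen}(b) gives $q^{\theta_1+\theta_2+\theta_3}\geq3q^2/4$ for all $q$, and some $\theta_i$ is at least $2/3$.
For this $i$, \eqref{eq:deg} gives
\[
\varphi(T)\le\varphi(S)-\bigl((r-d)^{\theta_i}-d^{\theta_i}\bigr).
\]
As $r-d\geq d\geq1$, the expression $(r-d)^\theta-d^\theta=d^\theta\bigl((r/d-1)^\theta-1\bigr)$ is nondecreasing in $\theta\ge0$. So we may replace $\theta_i$ by $2/3$, and Theorem~\ref{thm:strassen}(a) completes the proof.
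\end{proof}

\begin{lemma}\label{lem:join1}
The number $3.999$ is admissible.
\end{lemma}

\begin{proof}
Take $c=9$, and let $T:U_9\times U_9\to U_9$ be the map $T(u,v)=\pi(uv)$.
If $|I|=9m$, then $T^{\otimes m}(\hat f,\hat f')=\pi(\hat f\hat f')$. This is a short form of $ff'$ by Lemma~\ref{lem:cong}(b) and (c). So it suffices to evaluate $T^{\otimes m}$.

Let $B=A^{\otimes9}$, and let $\lambda$ extract the coefficient of $h^{\otimes 9}$. The form $\lambda(uv)$ is nondegenerate, since it pairs every monomial with its complement.
The linear forms that vanish on $\Phi_9$ are therefore the maps $u\mapsto\lambda(uw)$ with $w$ in a subspace $B_3$ of dimension $d_9$.
Thus $T$ is the restriction of $S(u,v,w)=\lambda(uvw)$ to $U_9\times U_9\times B_3$.

The algebra $B$ is a tensor product of $18$ copies of $\F[x]/(x^2)$. The tensor of one copy is a degeneration of $\langle2\rangle$, because
\[
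\delta^{-1}\bigl((u_0+\delta u_1)(v_0+\delta v_1)(w_0+\delta w_1)-u_0v_0w_0\bigr)=u_1v_0w_0+u_0v_1w_0+u_0v_0w_1+O(\delta).
\]
Hence $\AR(S)\le4^9=262144$.
Apply Lemma~\ref{lem:speedup} with $r=262144$ and $d=107104$. Since $155040^{2/3}>2885$ and $107104^{2/3}<2256$, we obtain
\[
\AR(T)<262144-2885+2256=261515 .
\]
On the other hand, $3.999^9\ge4^9(1-9/4000)>261554$.

So there is a constant $\ell$ such that $R(T^{\otimes\ell})\le D$, where $D=261554^\ell$. In other words, there are fixed matrices $H_1,H_2,H_3$ with
\[
T^{\otimes\ell}(u,v)=H_3(H_1u\odot H_2v),
\]
where $\odot$ is the coordinatewise product. They have at most $D$ rows and columns, because $d_9^\ell\le D$.
We may assume that $\ell$ divides $m$. The same formula with the $(m/\ell)$-th Kronecker powers of $H_1,H_2,H_3$ computes $T^{\otimes m}$.
Yates's algorithm evaluates it in $O^*(261554^m)=O^*(3.999^{|I|})$ time.
\end{proof}

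The matrices $H_1,H_2,H_3$ do not depend on the input, and they can be found by a finite search.

\subsection{A Join via Matrix Multiplication}\label{sec:join2}

We now represent two vertices by an operator on one copy of $A$. The first vertex acts by multiplication and the second by differentiation.

For $u\in A$, let $\mu_u\in\End(A)$ be multiplication by $u$.
Let $[\cdot,\cdot]$ be the bilinear form on $L$ with $[x,y]=[y,x]=1$ and $[x,x]=[y,y]=0$. It is preserved by $K$.
For $v\in L$, let $\partial_v$ be the derivation of $A$ with $\partial_v(u)=[v,u]$ for $u\in L$. Thus $\partial_x$ differentiates with respect to $y$, and $\partial_y$ with respect to $x$.
These derivations are well defined in characteristic two. They commute and have square zero, so $v\mapsto\partial_v$ extends to an algebra homomorphism $A\to\End(A)$.
Define
\[
\rho:A\otimes A\to\End(A),\qquad\rho(u\otimes v)=\mu_u\partial_v .
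\]
Taking tensor powers gives a map $A^{\otimes2b}\to\End(A^{\otimes b})$ for every $b$, which we also call $\rho$.

\begin{lemma}\label{lem:clifford}
The map $\rho$ is an equivariant linear bijection. If $f$ and $f'$ are homogeneous of degrees $p$ and $p'$, then $ff'$ is the part of degree $p+p'$ of $\rho^{-1}(\rho(f)\rho(f'))$.
\end{lemma}

\begin{proof}
We have $g_a\mu_ug_a^{-1}=\mu_{g_au}$. Since $K$ preserves the form, we also have $g_a\partial_vg_a^{-1}=\partial_{g_av}$ for $v\in L$, and hence for all $v\in A$. So $\rho$ is equivariant.

On $\F[x]/(x^2)$, the four operators $1$, $x$, $\frac{d}{dx}$ and $x\frac{d}{dx}$ are linearly independent. Taking the tensor product with the same operators for $y$ shows that $\rho$ is bijective.

For $u,v\in L$, the product rule gives $\partial_v\mu_u=\mu_u\partial_v+[v,u]$.
To write a product $\mu_u\partial_v\mu_{u'}\partial_{v'}$ of monomials in the form $\rho(\cdot)$, move the multiplications to the left using this rule. Every extra term that arises has smaller degree. Hence
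\[
\rho(f)\rho(f')=\rho(ff'+\text{terms of degree less than }p+p')
\]
for monomials in $A\otimes A$. The identity extends to tensor powers, and by linearity to homogeneous elements.
\end{proof}

\begin{lemma}\label{lem:join2}
Every $\gamma>(2+\sqrt2)^{\omega/2}$ is admissible.
\end{lemma}

\begin{proof}
Let $c$ be a large even constant, and assume that $|I|=mc$.
There are $O(|I|^2)$ pairs of homogeneous parts of $\hat f$ and $\hat f'$, and each part is an invariant element of $C_I$.
By Lemma~\ref{lem:cong}(b), it suffices to find a short form of $ff'$ for homogeneous invariant $f,f'\in C_I$, say of degrees $p$ and $p'$.

Pair up the vertices inside each block. Then $\rho$ maps $A^{\otimes I}$ to $\End(M)$, where $M=(A^{\otimes c/2})^{\otimes m}$.
By Lemma~\ref{lem:size} and (M1), we have $M=M_0\oplus\Phi$ with $M_0=U_{c/2}^{\otimes m}$ and $\Phi$ free. By (M1) again, $\End(M)$ is the direct sum of $\End(M_0)$ and a free module.
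Let $F$ and $F'$ be the components of $\rho(f)$ and $\rho(f')$ in $\End(M_0)$. The algorithm returns the part of degree $p+p'$ of
\[
\pi\rho^{-1}(FF').
\]
By Lemma~\ref{lem:cong}(c), $F\equiv\rho(f)$ and $F'\equiv\rho(f')$. Composition of operators is an equivariant bilinear map, so $FF'\equiv\rho(f)\rho(f')$.
The map $\rho^{-1}$ and the projection to a given degree are equivariant, and $\pi$ preserves degrees. Lemmas~\ref{lem:cong} and~\ref{lem:clifford} now show that the output is a short form of $ff'$.

The map $f\mapsto F$ is the $m$-th Kronecker power of a fixed map $U_c\to\End(U_{c/2})$. Likewise, $\pi\rho^{-1}$ on $\End(M_0)$ is the $m$-th Kronecker power of a fixed map in the opposite direction.
Both spaces have dimension at most $4(2+\sqrt2)^c$, so Yates's algorithm applies these maps in $O^*\bigl((4(2+\sqrt2)^c)^m\bigr)$ time.
The matrices $F$ and $F'$ have at most $(2(2+\sqrt2)^{c/2})^m$ rows and columns.
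As $\omega\geq2$, the total time for any $\eta>0$ is
\[
O^*\Bigl(\bigl(2^{1/c}(2+\sqrt2)^{1/2}\bigr)^{(\omega+\eta)|I|}\Bigr).
\]
For small $\eta$ and large $c$, this is $O^*(\gamma^{|I|})$, and also $d_c\le\gamma^c$.
\end{proof}

\subsection{The Whole Algorithm}

Recall the bases $\beta_{\mathrm t}$ and $\beta_{\mathrm p}$ from~\eqref{eq:bases}.

\begin{theorem}\label{thm:path}
\textsc{Minimum Weight Path} can be solved in $\beta_{\mathrm t}^{\tw}(nW)^{O(1)}$ time, and in $\beta_{\mathrm p}^{\pw}(nW)^{O(1)}$ time on a path decomposition, with failure probability at most $1/3$. Any weight that is reported is the weight of an $s$--$t$ path.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:join1} and~\ref{lem:join2}, $\beta_{\mathrm t}$ is admissible. Fix a corresponding block size $c$.
For every node $i$ and every exponent of $Y$, we compute a short form of the corresponding coefficient of $f_i$. There are $O(nW+|E|W)$ exponents.
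We follow~\eqref{eq:rec}, using Lemma~\ref{lem:local} for the first three cases. At a join node we give both children the same vertex order and multiply all pairs of coefficients.
The bags have at most $\tw+3$ vertices, so this takes $\beta_{\mathrm t}^{\tw}(nW)^{O(1)}$ time.
A path decomposition has no join nodes. There it suffices to choose $c$ with $d_c\le\beta_{\mathrm p}^c$, which Lemma~\ref{lem:size} allows.

The root bag is $\{s,t\}$, so by Lemma~\ref{lem:cong}(d) the short forms at the root are the true coefficients.
By~\eqref{eq:root}, we have deterministically found the parity of the number of $s$--$t$ paths of each weight.

To find the minimum weight, let $Q=3n|E|$ and choose $r$ as in Lemma~\ref{lem:iso}. Run the procedure above with the weights $w'(e)=Qw(e)+r(e)$.
If $j$ is the least weight that has an odd number of paths, report $\lfloor j/Q\rfloor$. If there is no such weight, report that there is no path.
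Every path $P$ has $r(P)<Q$, so $\lfloor w'(P)/Q\rfloor=w(P)$.
If an $s$--$t$ path exists, apply Lemma~\ref{lem:iso} to the paths of minimum $w$-weight. With probability at least $2/3$, the path of minimum $w'$-weight is unique, and then the answer is correct.
\end{proof}

\begin{corollary}\label{cor:ham}
\textsc{Hamiltonian Cycle}, \textsc{Longest Path}, \textsc{Longest Cycle}, and \textsc{Traveling Salesman} with polynomially bounded nonnegative integer weights can be solved in $O^*(\beta_{\mathrm t}^{\tw})$ time with failure probability at most $1/3$. In particular, they can be solved in $O^*(3.999^{\tw})$ time.
\end{corollary}

\begin{proof}
For \textsc{Longest Path}, give every edge weight $-1$ and try all pairs $s,t$.
For \textsc{Longest Cycle} and \textsc{Hamiltonian Cycle}, try every edge $st$ and search for a longest $s$--$t$ path in $G-st$.
For \textsc{Traveling Salesman} with weights in $\{0,\dots,W\}$, do the same with the weights $w(e)-(nW+1)$. Under these weights every Hamiltonian path is lighter than every path with fewer edges.
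In each case we keep the best value found. All reported values are attained, so it suffices that one call belonging to an optimal solution succeeds.
\end{proof}

\section{A Parameterized Algorithm for Co-Path Packing}\label{sec:copath}

\textsc{Co-Path Packing} differs from the problems above in two ways: the solution is an induced subgraph, and it consists of many paths. We treat these in turn.

\subsection{Paths with Rigid Edges}

Let $R\subseteq E$ be a set of \emph{rigid} edges. A path \emph{respects} $R$ if it contains every rigid edge whose two ends lie on the path.

\begin{lemma}\label{lem:rigid}
The minimum weight of an $s$--$t$ path that respects $R$ can be found in $(1+\beta_{\mathrm t})^{\tw}(nW)^{O(1)}$ time, and in $(1+\beta_{\mathrm p})^{\pw}(nW)^{O(1)}$ time on a path decomposition, with failure probability at most $1/3$.
\end{lemma}

\begin{proof}
We keep one table for each set $I$ of bag vertices that the path may visit. For $\{s,t\}\subseteq I\subseteq X_i$, let
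\[
f_{i,I}=\sum_{(Z,P)}Y^{w(P)}\Bigl(\prod_{v\in Z\setminus I}\textstyle\int_v\Bigr)\Bigl(\displaystyle\prod_{uv\in P}e_{uv}\Bigr).
\]
The sum ranges over the subgraphs $(Z,P)$ of $(V_i,E_i)$ such that $Z\cap X_i=I$ and $P$ contains every edge of $R\cap E_i$ with both ends in $Z$.
The coefficients of $f_{i,I}$ are invariant vectors of $A^{\otimes I}$. At a leaf the table is $1$. The other nodes satisfy the following rules, where $j$ and $j'$ denote children.
\begin{enumerate}
\item If $i$ introduces $v$, then $f_{i,I}=f_{j,I\setminus\{v\}}\otimes1$ for $v\in I$, and $f_{i,I}=f_{j,I}$ otherwise.
\item If $i$ introduces $uv$ and $u,v\in I$, then $f_{i,I}$ is $f_{j,I}$ multiplied by $Y^{w(uv)}e_{uv}$ if $uv$ is rigid, and by $1+Y^{w(uv)}e_{uv}$ if it is not. If $u\notin I$ or $v\notin I$, then $f_{i,I}=f_{j,I}$.
\item If $i$ forgets $v$, then $f_{i,I}=f_{j,I}+\int_vf_{j,I\cup\{v\}}$.
\item If $i$ is a join node, then $f_{i,I}=f_{j,I}f_{j',I}$.
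\end{enumerate}
By Lemma~\ref{lem:path}, the coefficient of $x_sy_t$ at the root is the sum of $Y^{w(P)}$ over the $s$--$t$ paths that respect $R$.

We compute short forms and isolate an optimal path exactly as in the proof of Theorem~\ref{thm:path}.
Let $\beta$ be $\beta_{\mathrm t}$ or $\beta_{\mathrm p}$, according to the type of the decomposition. The table for $I$ takes $\beta^{|I|}(nW)^{O(1)}$ time, and $\sum_{I\subseteq X_i}\beta^{|I|}=(1+\beta)^{|X_i|}$.
\end{proof}

\subsection{The Whole Algorithm}

We link all paths of a linear forest into one path, at an additive constant cost in the width.
If $G$ is a subgraph of $G^+$ and $P$ is a path of $G^+$, the \emph{trace} of $P$ consists of the vertices and edges of $G$ that lie on $P$.

\begin{lemma}\label{lem:link}
Given $G$ with a tree (resp.\ path) decomposition of width $p$, we can construct in polynomial time a graph $G^+$ that contains $G$ as an induced subgraph, two vertices $s,t\notin V(G)$, and a tree (resp.\ path) decomposition of $G^+$ of width at most $p+6$, with the following property. The traces of the $s$--$t$ paths of $G^+$ are exactly the subgraphs of $G$ that are linear forests.
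\end{lemma}

\begin{proof}
Make the decomposition nice. Assign each vertex of $G$ to the child of the node that forgets it. Each node receives at most one vertex, and that vertex lies in its bag.
For each node $i$, create two new vertices $a_i$ and $b_i$.
Let $N_i$ consist of $a_i$ and $b_i$, the vertices $a_j$ and $b_j$ for the children $j$ of $i$, and the vertex assigned to $i$, if there is one.
Turn every $N_i$ into a clique. This adds no edge between two vertices of $G$.
Let $s$ and $t$ be the two new vertices of the root.
The bags $X_i\cup N_i$ form a decomposition of $G^+$ of width at most $p+6$.

A trace is a subgraph of a path, so it is a linear forest. Conversely, let $F$ be a linear forest in $G$. If $F$ has no vertices, it is the trace of the edge $st$.
Otherwise, regard each component of $F$ as having two ends, which coincide if the component is a single vertex.
We process the nodes from the leaves upward and maintain vertex-disjoint paths of $G^+$ that together have trace $F$.

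At node $i$, call an end \emph{open} if it lies at the vertex assigned to $i$, or at $a_j$ or $b_j$ for a child $j$.
As long as at least three ends are open, two of them belong to different paths. We join these two by an edge of the clique $N_i$.
At most two open ends remain. We extend them by one edge each, to distinct vertices among $a_i$ and $b_i$.

After node $i$ is processed, no end lies at a vertex assigned to or created in its subtree, except possibly at $a_i$ and $b_i$.
So after the root is processed there is a single path, and its ends are $s$ and $t$. Its trace is $F$.
\end{proof}

\begin{theorem}\label{thm:copath}
The following bounds hold with failure probability at most $1/3$.
\begin{enumerate}
\item \textsc{Co-Path Packing} can be solved in $O^*((1+\beta_{\mathrm t})^{\tw})$ time and in $O^*((1+\beta_{\mathrm p})^{\pw})$ time. In particular, it can be solved in $O^*(4.999^{\tw})$ time and in $O^*(4.415^{\pw})$ time.
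\item \textsc{Co-Path Set} can be solved in $O^*(\beta_{\mathrm t}^{\tw})$ time and in $O^*(\beta_{\mathrm p}^{\pw})$ time.
\end{enumerate}
\end{theorem}

\begin{proof}
Construct $G^+$ by Lemma~\ref{lem:link}.

For \textsc{Co-Path Packing}, let $R=E(G)$. An $s$--$t$ path respects $R$ if and only if its trace is an induced subgraph of $G$.
Give each edge of $G^+$ the weight $-j$, where $j$ is the number of its ends in $V(G)$.
The weight of an $s$--$t$ path is then $-2$ times the number of vertices of its trace.
So Lemma~\ref{lem:rigid} finds the largest number of vertices of an induced linear forest in $G$, and we compare it with $n-k$.

For \textsc{Co-Path Set}, give the edges of $G$ weight $-1$ and all other edges weight $0$.
Theorem~\ref{thm:path} finds the largest number of edges of a linear forest in $G$, and we compare it with $|E(G)|-k$.
\end{proof}

\section{Conclusion}\label{sec:end}

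We have shown that the base $4$ for \textsc{Hamiltonian Cycle} on tree decompositions can be beaten, and that a lower bound with base above $2+\sqrt2$ is possible only if $\omega>2$.
For \textsc{Co-Path Packing}, the same compression lowers the base for pathwidth from $5$ to $3+\sqrt2+\epsilon$.
We have not optimized the constant $3.999$, and the hidden constants make the joins unsuitable for practical use.

The bottleneck for treewidth is now the product of two compressed tables.
We do not know whether it can be computed with base $2+\sqrt2+\epsilon$ without assuming $\omega=2$.
We have also not proved that $3+\sqrt2$ is optimal for \textsc{Co-Path Packing}.
Finally, randomness enters only through the Isolation Lemma, and deterministic algorithms with the same bases remain to be found.

\end{document}
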